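# Griffiths-McCoy singularities and Lee-Yang zeros of the diluted Bethe lattice ferromagnet at finite coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the tail of the density of Lee-Yang zeros of the bond-diluted Ising ferromagnet on the Bethe lattice in the whole paramagnetic phase. In the Griffiths region the fraction of zeros within $\theta$ of the origin is $\exp[-(\Psi+o(1))\theta^{-\kappa}]$. The exponent $\kappa>1$ is explicit and depends on temperature, and the log-periodic amplitude $\Psi$ solves a variational problem built from the cavity equations. The law $e^{-\mathrm{const}/\theta}$, derived at infinite coupling and expected to persist, thus fails at every finite coupling. At and above the critical temperature of the undiluted model the tail is doubly exponential, and we compute its leading behavior.

## I. Introduction

Rare undiluted regions make the magnetization of a diluted ferromagnet nonanalytic at zero field even in the absence of long-range order [1]. The strength of this Griffiths-McCoy (GM) singularity is measured by the density $\rho$ of Lee-Yang (LY) zeros [2] at small imaginary field $H=i\theta$. The accepted estimate goes back to Harris [3]. A region of $n$ aligned spins has a zero at $\theta\approx\pi/2n$ and has probability exponentially small in $n$, so that $\rho\sim e^{-\mathrm{const}/\theta}$.

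Laumann, Scardicchio and Sondhi [4] derived this law, with its constant, from the cavity method on the diluted Bethe lattice at infinite coupling. They left the exact determination at finite coupling open, and stated that the same form holds throughout the Griffiths region. That form has been quoted since [5,6].

In this paper we solve the finite coupling problem in the paramagnetic phase and find a different answer. The reason is simple. A complete subtree of branching number $b$ and depth $n$ has of order $b^n$ spins, but at finite coupling $J$ the field they transmit to the root grows only like $(b\tanh J)^n\theta$. A zero at $\theta$ therefore needs many more than $1/\theta$ spins. To make this exact we must optimize over all rare regions, control the nonlinearity of the cavity equations, and count zeros inside an infinite cluster, from which a rare region cannot be detached at negligible cost.

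GM singularities in mean-field geometries were also studied by Bray and Huifang [7], for an infinite-range model, and by Barata and Marchetti [8], for a Cayley tree diluted generation by generation. Our exponent $\kappa$ is known in another role, as the power-law exponent of the free energy and of the zeros of the *undiluted* Cayley tree [9,10]. The zero-free gap at weak coupling is known [10,11]. Our linearized problem follows the theory of tails of branching processes [12]. Doubly exponential tails, and the use of moments to detect them, have a precedent in the Anderson model on the Bethe lattice [13].

## II. Model and Organization

We consider
$$Z(H)=\sum_\sigma\exp\Big(J\sum_{\langle ij\rangle}\epsilon_{ij}\sigma_i\sigma_j+H\sum_i\sigma_i\Big) \tag{1}$$
at connectivity $q\ge3$ and $0<J<\infty$. The bonds are independently open ($\epsilon_{ij}=1$) with probability $p\in(0,1)$ and absent ($\epsilon_{ij}=0$) otherwise. Put
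$$b=q-1,\qquad t=\tanh J,\qquad \lambda=bt .$$
The undiluted model orders at $\lambda=1$, which defines $J_G$. The paramagnetic phase is $p\lambda<1$, and its Griffiths region is $1<\lambda<1/p$ [4]. This region extends above the percolation threshold $p_c=1/b$.

Let $G_n$ be a $q$-regular graph of girth greater than $4n+1$. By the LY theorem, $Z\neq0$ whenever all local fields have positive real part, so the zeros of (1) on $G_n$ lie at $H=ix$ with $x$ real. Their mean counting measure per site converges to an even, $\pi$-periodic measure $\rho$ (see the Appendix). The Bethe lattice magnetization is
$$M(H)=\int_{\mathbb R}\frac{H}{H^2+x^2}\,\rho(dx). \tag{2}$$
Thus $\rho=\pi^{-1}\mathrm{Re}\,M(i\theta+0^+)$, as in Ref. [4]. Finite clusters give $\rho$ atoms, so we study the integrated density $N(\theta)=\frac12\rho([-\theta,\theta])$.

The answer involves two objects. The first is the cavity bias at imaginary field,
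$$f(y)=\arctan(t\tan y), \tag{3}$$
taken on the continuous increasing branch with $f(0)=0$. The second is the susceptibility $X=\sum_{j\ge0}t^jz_j$ of the root of the diluted $b$-ary tree, where $z_j$ counts the vertices of generation $j$ connected to the root. Its generating function $\Lambda(s)=\ln\mathbb E e^{sX}$ obeys
$$\Lambda(s)=s+b\ln\big(1-p+p\,e^{\Lambda(ts)}\big). \tag{4}$$
In the Griffiths region we define
$$\Lambda_*(s)=\lim_{n\to\infty}b^{-n}\Lambda(t^{-n}s),\qquad I(x)=\sup_{s\ge0}\,[sx-\Lambda_*(s)].$$
Starting from $R_0(y;\theta)=I(y/\theta)$, we then set
$$R_{k+1}(y;\theta)=\min\Big\{\sum_{i=1}^bR_k(y_i;\theta):\ y_i\ge0,\ \sum_{i=1}^bf(y_i)\ge y\Big\}. \tag{5}$$
We will see that $R_k$ decreases to a limit $R$. Let $S(\theta)=R(\pi/2;\theta)$.

**Theorem 1.** *Let $1<\lambda<1/p$. As $\theta\to0$,*
$$\ln N(\theta)=-(1+o(1))\,S(\theta),\qquad S(\theta)=\frac{\Psi(\ln\theta)}{\theta^{\kappa}},\qquad \kappa=\frac{\ln b}{\ln(b\tanh J)}, \tag{6}$$
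*where $\Psi$ is continuous, strictly positive and periodic with period $\ln\lambda$.*

The exponent exceeds 1 at every finite $J$ and does not depend on $p$. It tends to 1 as $J\to\infty$ and diverges as $J\downarrow J_G$. For example, $q=3$ and $\tanh J=1/\sqrt2$ give $\kappa=2$ for all $p<1/\sqrt2$.

For $\lambda\le1$ define $y_e\in[0,\pi/2)$ and $\theta_e$ by
$$\sin^2y_e=\frac{1-\lambda}{1-t^2},\qquad \theta_e=y_e-bf(y_e).$$
Both vanish at $\lambda=1$.

**Theorem 2.** *Let $\lambda\le1$. Then $N(\theta)=0$ for $\theta<\theta_e$, and as $\Delta\downarrow0$,*
$$\ln\ln\frac1{N(\theta_e+\Delta)}=(1+o(1))\,\ell(\Delta)\ln b, \tag{7}$$
*where*
$$\ell(\Delta)=\begin{cases}\dfrac{2\pi}{3\sqrt3}\Big(\dfrac3{1-t^2}\Big)^{1/3}\Delta^{-2/3},&\lambda=1,\\[3mm] \dfrac{\pi\sqrt\lambda}{[(1-\lambda)(\lambda-t^2)]^{1/4}}\,\Delta^{-1/2},&\lambda<1.\end{cases}$$

In Section III we bound $N$ above and below by probabilities of events on a rooted tree. Section IV treats the linearized cavity equation and Section V the nonlinear one. In Section VI we prove Theorem 1 and deduce the growth of the nonlinear susceptibilities. Theorem 2 is proved in Section VII. The Appendix contains two facts about finite graphs.

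Constants written $C$ or $C_0$ depend only on $q,p,J$. Constants written $c$ or $K$ may also depend on auxiliary parameters, but never on $\theta$.

## III. Cavity phases and the counting of zeros

Let $T$ be a finite tree with root $o$, and let $H=i\theta$. Summing over a spin in a field $i\phi$ gives
$$\sum_{\sigma'}e^{J\sigma\sigma'+i\phi\sigma'}=2\cosh J\,(\cos^2\phi+t^2\sin^2\phi)^{1/2}e^{i\sigma f(\phi)} .$$
The cavity fields are therefore $i\phi_v$, with
$$\phi_v=\theta+\sum_{v'}f(\phi_{v'}), \tag{8}$$
where $v'$ runs over the children of $v$. Moreover $Z_T$ is a positive multiple of $\cos\phi_o$, and $\langle\sigma_o\rangle=i\tan\phi_o$.

We have $f'(y)=t/(\cos^2y+t^2\sin^2y)\in[t,1/t]$. On $[0,\pi/2]$ the function $f$ is strictly convex and fixes both endpoints. Hence, for $0\le y\le a<\pi/2$,
$$f(y)\le t(1+C_0y^2)y,\qquad f(y)\le\tau y,\qquad \tau=f(a)/a<1. \tag{9}$$

Call $T$ *$\theta$-resonant* if $Z_T$ has a zero $ix$ with $0<x\le\theta$. Since $\phi_o$ increases with $\theta$, this is equivalent to $\phi_o(\theta)\ge\pi/2$, for any choice of root.

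The LY theorem gives $\mathrm{Re}\langle\sigma_o\rangle>0$ for $\mathrm{Re}\,H>0$. By the Herglotz representation in the variable $e^{-2H}$, $\langle\sigma_o\rangle$ has the form (2) with an even periodic measure $\rho_T$ of unit mass per period. This measure has an atom $1/\phi_o'(x)$ at each zero $ix$ of $Z_T$, and no other mass. In particular,
$$\tan\phi_o(\theta)=\sum_{j\ge1}\mu_j(T)\,\theta^{2j-1},\qquad \mu_j(T)=\int x^{-2j}\rho_T(dx).$$
By (8), $\tan\phi_v$ is built from $\tan\theta$ and the $t\tan\phi_{v'}$ through the addition formula $(x+y)/(1-xy)$, whose Taylor coefficients are nonnegative. Hence
$$\mu_j(T')\ge\mu_j(T)\quad\text{if }T'\supset T\text{ with the same root}. \tag{10}$$
This is the tree case of the monotonicity of Ursell functions [14].

Fix $0<a<\pi/2$. A *$(\theta,a)$-droplet* is a finite rooted tree, with at most $b$ children per vertex, in which the root is the only vertex with $\phi_v(\theta)\ge a$. Every $\theta$-resonant tree of maximal degree at most $q$ contains one. To find it, root the tree at a leaf and take a deepest vertex with $\phi_v\ge a$, together with its descendants.

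On the diluted $b$-ary tree we define two probabilities:

- $Q(\theta,a)$, that the root is the root of some open $(\theta,a)$-droplet;
- $P_D(\theta)$, that the cluster of the root, truncated at depth $D$, is $\theta$-resonant.

**Lemma 1.** *For $0<x<\theta<\pi/2$,*
$$N(x)\le C\,Q(\theta,a). \tag{11}$$
*For $0<\vartheta<\theta<\theta'<\pi/2$, let $w=(t/b)^{D+1}$, and let $j$ be the least integer with $(\theta'/\theta)^{2j}\ge4/w$. Then*
$$N(\theta')\ge\omega P_D(\theta)-Cb^DQ(\vartheta,a),\qquad \omega=\frac w2\Big(\frac\vartheta\theta\Big)^{2j}. \tag{12}$$

*Proof.* In the diluted $G_n$, mark every vertex that is the root of an open $(\vartheta,a)$-droplet of depth at most $2n$. A droplet avoids at least one of the $q$ branches at its root, so a vertex is marked with probability at most $qQ(\vartheta,a)$.

Delete the marked vertices. Let $\rho'$ be a subsequential limit of the mean zero measure of the pruned graph, still normalized by $|G_n|$, and let $N'$ be its integrated density. By fact (ii) of the Appendix,
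$$|N(x)-N'(x)|\le q(q+1)\,Q(\vartheta,a),\qquad x<\pi/2. \tag{13}$$
By fact (i), $\rho'$ is also the limit of $|G_n|^{-1}\mathbb E\sum_o\rho_{B(o)}$, where $B(o)$ is the ball of radius $n$ about $o$ in the pruned graph.

No $B(o)$ is $\vartheta$-resonant, since it would then contain a marked vertex. Thus $\rho'$ vanishes on $(-\vartheta,\vartheta)$. Taking $\vartheta=\theta$ proves (11).

For (12), suppose that $T'=B(o)$ contains a $\theta$-resonant tree $T$ rooted at $o$, of depth at most $D$ and with at most $b$ children per vertex. On $T$, Eq. (8) gives $\phi_o'\le\sum_{i=0}^D(b/t)^i\le1/w$. By (10),
$$2w\,\theta^{-2j}\le\mu_j(T)\le\mu_j(T')\le2\vartheta^{-2j}\rho_{T'}([0,\theta'])+4\theta'^{-2j}.$$
The last step uses the gap of $\rho_{T'}$, its unit mass per period, and $\sum_{i\ge0}(\theta'+i\pi)^{-2j}\le2\theta'^{-2j}$. The choice of $j$ now gives $\rho_{T'}([0,\theta'])\ge\omega$.

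A $b$-ary tree of depth $D$ has at most $2b^D$ vertices. For $n\ge D$ our supposition therefore holds with probability at least $P_D(\theta)-2qb^DQ(\vartheta,a)$. Passing to the limit on the closed interval $[-\theta',\theta']$ and using (13) proves (12). ∎

## IV. Linear response at finite $J$

Assume $p\lambda<1$, and fix $t'\in(t,1)$ with $pbt'<1$. The function $(1-p+pu^{t'})^b$ equals 1 at $u=1$ and has slope $pbt'<1$ there. So there are $u>1$ and $\xi_0,\beta_0>0$ with
$$e^{\xi_0}\big[1-p+p(u^{t'}+\beta_0u)\big]^b\le u. \tag{14}$$

Let $X'$ be $X$ with $t'$ in place of $t$. Induction on the depth, using (14) and Jensen's inequality, gives $\mathbb Ee^{\xi_0X'}\le u$. Hence $\Lambda$ is finite near zero, and by (4) everywhere. The truncation $X_D=\sum_{j\le D}t^jz_j$ satisfies $X-X_D\le(t/t')^DX'$, so
$$\mathbb P(X-X_D>1)\le u\exp[-\xi_0(t'/t)^D]. \tag{15}$$

Now let $\lambda>1$ as well. Rewrite (4) as
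$$b^{-1}\Lambda(s/t)=\Lambda(s)+s/\lambda+\ln[p+(1-p)e^{-\Lambda(s)}].$$
Telescoping gives, for $s\ge0$,
$$\Lambda_*(s)=\Lambda(s)+\frac s{\lambda-1}+\sum_{n\ge0}b^{-n}\ln\big[p+(1-p)e^{-\Lambda(t^{-n}s)}\big]. \tag{16}$$
The sum lies in $[2\ln p,0]$. Thus $\Lambda_*$ exists, is convex, is positive for large $s$, and satisfies $\Lambda_*(s/t)=b\Lambda_*(s)$. It follows that
$$\Lambda_*(s)\asymp s^{\kappa'},\qquad \kappa'=\frac{\ln b}{\ln(1/t)},\qquad \frac1\kappa+\frac1{\kappa'}=1,$$
where $\asymp$ means that the ratio is bounded above and below by positive constants. The Legendre transform $I$ is convex and strictly increasing, with
$$I(\lambda x)=bI(x),\qquad I(x)\asymp x^\kappa. \tag{17}$$

The series (16) may be differentiated termwise for $s>0$, because $\Lambda(s)\ge s$ while $\Lambda'(s)\le\Lambda(2s)/s$ grows polynomially. For $s<0$ the limit defining $\Lambda_*$ is zero, since $\mathbb P(X=1)>0$. Thus $\Lambda_*$ is finite and differentiable on all of $\mathbb R$.

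Under this condition the Gärtner-Ellis theorem [15] gives a large deviation principle for $X/\lambda^n$ with speed $b^n$ and rate $I$. So $b^{-n}\ln\mathbb P(X\ge\lambda^nx)\to-I(x)$ for $x>0$. The convergence is locally uniform by monotonicity, and hence
$$\ln\mathbb P(X\ge x)=-I(x)+o(x^\kappa),\qquad x\to\infty. \tag{18}$$

We can now collect the properties of (5). Unrolled, $R_k(y;\theta)$ is the minimum of $\sum_vI(y_v/\theta)$ over phases on generation $k$ of the complete $b$-ary tree. The constraint is that the recursion $y_v=\sum_{v'}f(y_{v'})$ delivers at least $y$ to the root.

Taking $y_i=y/\lambda$ and using $f(y)\ge ty$ gives $R_1\le R_0$. So $R_k$ decreases in $k$, and its limit is nondecreasing in $y$ and obeys
$$R(y;\theta)\le I(y/\theta),\qquad R\Big(\sum_{i=1}^bf(y_i);\theta\Big)\le\sum_{i=1}^bR(y_i;\theta). \tag{19}$$
For $0\le y\le\pi/2$ we have $f(y)+f((\pi/2-y)/t^2)\ge\pi/2$, and therefore
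$$R(y;\theta)\ge S(\theta)-I\Big(\frac{\pi/2-y}{t^2\theta}\Big). \tag{20}$$
Convexity and (17) give $I(\alpha x)\le[1+C(\alpha-1)]I(x)$ for $1\le\alpha\le\lambda$. Consequently
$$S(\theta/\lambda)=bS(\theta),\qquad S(\alpha\theta)\le S(\theta)\le[1+C(\alpha-1)]S(\alpha\theta), \tag{21}$$
and the same holds for each $R_k(\pi/2;\theta)$. Thus $\Psi(\ln\theta)=\theta^\kappa S(\theta)$ is continuous and periodic. Its positivity is proved in Section VI.

## V. Cavity approach at finite $J$

To bound $Q$ we cap the cavity phase at $a$. On the diluted $b$-ary tree, iterate
$$Y_v=\min\Big\{a,\ \theta+\sum_{v'}\epsilon_{vv'}f(Y_{v'})\Big\} \tag{22}$$
from $Y\equiv0$. The iterates $Y^{(n)}$ increase to a solution $Y$. On an open droplet $Y_v\ge\min(\phi_v,a)$, so
$$Q(\theta,a)\le\mathbb P(Y_o=a).$$

Let $L_n(s)=\ln\mathbb Ee^{sY_o^{(n)}}$ and $L=\lim_nL_n$. For $r>0$ put $t_r=t(1+C_0r^2)$. Treating $y\le r$ and $y>r$ separately in (9) gives, for $0\le y\le a$ and $s\ge0$,
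$$e^{sf(y)}\le e^{t_rsy}+e^{sy-(1-\tau)sr}.$$
Therefore
$$L_{n+1}(s)\le s\theta+b\ln\Big[1-p+p\,e^{L_n(t_rs)}+p\,e^{L_n(s)-(1-\tau)sr}\Big]. \tag{23}$$

Choose $r$ with $t_r\le t'$, and take $s=\xi_0/\theta$. For small $\theta$ we have $e^{-(1-\tau)sr}\le\beta_0$. Induction on $n$ with (14) and Jensen's inequality then yields
$$L(\xi_0/\theta)\le\ln u. \tag{24}$$
This holds in the whole paramagnetic phase. In the Griffiths region we can go much further.

**Lemma 2.** *Let $1<\lambda<1/p$ and $0<\eta<1$, and put $\theta_\eta=(1+\eta)\theta$. There are $c,K>0$ such that, for small $\theta$,*
$$L(s)\le\Lambda_*(s\theta_\eta)+K,\qquad 0\le s\le c\,\theta^{-\kappa}. \tag{25}$$

*Proof.* We first treat $s$ of order $1/\theta$. Let $\bar\Lambda(\xi)=\limsup_{\theta\to0}L(\xi/\theta)$. By (24) and the bound $L(s)\le s\theta+bL(\tau s)$, this function is finite. It is also convex and vanishes at zero.

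Letting $n\to\infty$, then $\theta\to0$, then $r\to0$ in (23) gives
$$\bar\Lambda(\xi)\le\xi+b\ln\big(1-p+pe^{\bar\Lambda(t\xi)}\big).$$
Iterating this $n$ times gives
$$\bar\Lambda(\xi)\le\ln\mathbb E\exp\big[\xi X_{n-1}+\bar\Lambda(t^n\xi)z_n\big].$$
Here $\bar\Lambda(t^n\xi)=O(t^n)$, while $t^nz_n$ is at most $X$ and tends to zero almost surely. Dominated convergence gives $\bar\Lambda\le\Lambda$. By monotonicity in $\xi$, for small $\theta$,
$$L(\xi/\theta)\le\Lambda(\xi)+1\quad\text{uniformly for }\xi\text{ in any fixed bounded set}. \tag{26}$$

We now pass to larger $s$. Let $\alpha=1+\eta/2$ and $r_j=r\lambda^{-j}$, with $r$ so small that $\prod_{j\ge0}(1+C_0r_j^2)\le\alpha$. Set $s_0=s$ and $s_{j+1}=t_{r_j}s_j$, so that $t^js\le s_j\le\alpha t^js$.

Fix a large $\xi_1$. If $s\theta<\xi_1$, then (25) follows from (26). Otherwise choose $m\ge0$ with $\xi:=t^ms\theta\in[\xi_1,\xi_1/t)$, and define
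$$U_m=\Lambda(\alpha\xi)+1,\qquad U_j=bU_{j+1}+s_j\theta+b\ln2\quad(0\le j<m).$$
Summing the geometric series and using (16),
$$b^{j-m}U_j\le\Lambda(\alpha\xi)+\frac{\alpha\xi}{\lambda-1}+3\le\Lambda_*(\alpha\xi)+C\le\Lambda_*((1+\eta)\xi).$$
The last step holds by convexity once $\xi_1$ is large. By scaling, $U_j\le b^{-j}\Lambda_*(s\theta_\eta)$.

Since $\kappa(\kappa'-1)=\kappa'$, for $s\le c\theta^{-\kappa}$ we have $\Lambda_*(s\theta_\eta)\le Cc^{\kappa'-1}s$. For small $c$ this is at most $(1-\tau)rs$. Hence
$$U_j\le(1-\tau)rs\,b^{-j}\le(1-\tau)s_jr_j .$$

We claim that $L_n(s_j)\le U_j$ for all $n$ and all $j\le m$. This is clear for $n=0$, and for $j=m$ it follows from (26). If it holds for $n$, apply (23) with $s=s_j$ and $r=r_j$. The last term in the bracket is then at most $p$, so
$$L_{n+1}(s_j)\le s_j\theta+b\ln(1+e^{U_{j+1}})\le U_j .$$
The case $j=0$ gives (25). ∎

The maximizer $s$ in the definition of $I(x)$ satisfies $\Lambda_*(s)\le sx$, so it is at most $Cx^{\kappa-1}$. Chernoff's bound and (25) therefore give a $\delta\in(0,a)$, independent of $\theta$, such that
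$$\mathbb P(Y_o\ge y)\le\exp[K-I(y/\theta_\eta)],\qquad 0\le y\le\delta. \tag{27}$$
In particular,
$$Q(\theta,a)\le\exp(-c\theta^{-\kappa})\quad\text{for small }\theta. \tag{28}$$

It remains to control the region of large phases. For any $y>0$, let $\mathcal C_y$ be the component of the root in $\{v:Y_v>y\}$, taken in the complete tree.

**Lemma 3.** *For $s\ge0$ and $n\ge1$,*
$$\mathbb P(|\mathcal C_y|\ge n)\le\Big[eb\,\exp\big(bL(s)+s\theta-(1-\tau)sy\big)\Big]^n. \tag{29}$$

*Proof.* There are at most $\binom{bn}{n}\le(eb)^n$ connected sets $A$ of $n$ vertices containing the root. Let $\partial A$ be the set of children of vertices of $A$ that lie outside $A$. It has at most $bn$ elements, and their $Y_v$ are independent.

If $A\subset\mathcal C_y$, summing $Y_v\le\theta+\tau\sum_{v'}Y_{v'}$ over $A$ gives
$$\sum_{v\in\partial A}Y_v\ge n[(1-\tau)y-\theta].$$
Chernoff's bound and a union bound finish the proof. ∎

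## VI. Density of Lee-Yang zeros for $J>J_G$

We now prove Theorem 1. Fix a small $\eta>0$, and let $a=\pi/2-\eta$.

**Upper bound.** Take $\delta$ from (27), and apply (29) with $y=\delta$ and $s=c'\theta^{-\kappa}$. By (25), $L(s)\le Cc'^{\kappa'}\theta^{-\kappa}+K$. Since $\kappa'>1$, a small $c'$ makes the bracket in (29) at most $\exp(-c\theta^{-\kappa})$. As $S\le C\theta^{-\kappa}$, we can fix $n$, independent of $\theta$, with
$$\mathbb P(|\mathcal C_\delta|\ge n)\le e^{-S(\theta)}.$$

Suppose instead that $Y_o=a$ and $\mathcal C_\delta=A$, where $A$ is one of the finitely many sets with fewer than $n$ vertices. Then $Y_v\le\delta$ on $\partial A$. Put $y_v=Y_v$ on $\partial A$, and $y_v=\sum_{v'}f(y_{v'})$ on $A$.

Since $f$ is increasing and Lipschitz, (22) gives $y_o\ge a-K\theta$, which exceeds $\pi/2-2\eta$ for small $\theta$. Define
$$E_v=I(Y_v/\theta_\eta)\,\mathbf 1[Y_v\le\delta].$$
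Repeated use of (19), followed by (20) and (21), shows that
$$\sum_{v\in\partial A}E_v\ge R(\pi/2-2\eta;\theta_\eta)\ge S(\theta)-C\eta\,\theta^{-\kappa}.$$

The $E_v$ on $\partial A$ are independent. By (27), $\mathbb P(E_v\ge z)\le e^{K-z}$, so $\mathbb Ee^{(1-\eta)E_v}$ is bounded uniformly in $\theta$. Markov's inequality, summed over $A$, gives
$$Q(\theta,a)\le K\exp[-S(\theta)+C\eta\,\theta^{-\kappa}].$$
Now use (11) and (21), and let $\eta\to0$. We obtain
$$\ln N(\theta)\le-S(\theta)+o(\theta^{-\kappa}). \tag{30}$$

**Lower bound.** By Dini's theorem on $[1,\lambda]$ and scaling, there is a $k$ such that
$$R_k(\pi/2;\theta)\le S(\theta)+\eta\,\theta^{-\kappa}\quad\text{for all }\theta .$$
Let $(y_v)$ be phases on generation $k$ attaining $R_k(\pi/2;\theta)$. Each is at most $\pi/2$, because $R_k\le R_0$. Put $D=\lceil\ln^2\theta\rceil$.

Consider the event that all bonds down to generation $k$ are open, and that the subtree of each $v$ in that generation has $X_D\ge y_v/\theta$. Since $f(y)\ge ty$, the cluster truncated at depth $D+k$ then has $\phi_v\ge y_v$ on generation $k$. Hence $\phi_o\ge\pi/2$.

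We have $\mathbb P(X_D\ge x)\ge\mathbb P(X\ge x+1)-\mathbb P(X-X_D>1)$. By (15) and (18), the second term is negligible for $x\le\pi/2\theta$. Thus
$$\ln P_{D+k}(\theta)\ge2b^k\ln p-\sum_vI(y_v/\theta)-o(\theta^{-\kappa})\ge-S(\theta)-\eta\,\theta^{-\kappa}-o(\theta^{-\kappa}).$$

Apply (12) at depth $D+k$, with $\vartheta=\theta^2$ and $\theta'=\theta_\eta$. Then $\ln(1/\omega)=O(|\ln\theta|^3)$. By (28) the subtracted term is at most $\exp(-c\theta^{-2\kappa})$, which is negligible. Using (21) and letting $\eta\to0$, we obtain
$$\ln N(\theta)\ge-S(\theta)-o(\theta^{-\kappa}). \tag{31}$$

Finally, (11) and (28) give $\ln N\le-c\theta^{-\kappa}$. Together with (31) and periodicity, this forces $\Psi\ge c>0$. Equations (30) and (31) now prove Theorem 1. ∎

**Real fields.** Let $\mu_j=\int x^{-2j}\rho(dx)=4j\int_0^\infty x^{-2j-1}N(x)\,dx$. The upper bound on $N$ gives $\mu_j\le C^j\,\Gamma(1+2j/\kappa)$. The lower bound, inserted in $\mu_j\ge2\theta^{-2j}N(\theta)$ at $\theta=j^{-1/\kappa}$, gives a matching estimate. Hence
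$$\mu_j^{1/2j}\asymp j^{1/\kappa}. \tag{32}$$
By (2), $M$ is infinitely differentiable on the real axis, and
$$\Big|M(H)-\sum_{j=1}^{n}(-1)^{j-1}\mu_jH^{2j-1}\Big|\le\mu_{n+1}|H|^{2n+1}.$$
So throughout the Griffiths region the Taylor series diverges, with the coefficient of $H^n$ ($n$ odd) of size $(n!)^{1/\kappa}e^{O(n)}$. Truncating the series at order $c|H|^{-\kappa}$ leaves an error of at most $\exp(-c'|H|^{-\kappa})$.

## VII. Density of Lee-Yang zeros for $J\le J_G$

We turn to Theorem 2. The point $y_e$ solves $bf'(y_e)=1$, so it maximizes $y-bf(y)$ on $[0,\pi/2]$. If $\theta\le\theta_e$, all phases in a $b$-ary tree are at most $y_e$. Then (11) with $a>y_e$ recovers the known gap.

Let $\theta=\theta_e+\Delta$. On the complete tree, one generation maps $y$ to $y+d(y)$, where $d(y)=\theta+bf(y)-y$. Near $y_e$, to leading order,
$$d(y)\simeq\begin{cases}\Delta+\frac13(1-t^2)\,y^3,&\lambda=1,\\[1mm] \Delta+\lambda^{-1}\sqrt{(1-\lambda)(\lambda-t^2)}\;(y-y_e)^2,&\lambda<1.\end{cases}$$
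It follows that $\int_0^{\pi/2}dy/d(y)=(1+o(1))\,\ell(\Delta)$.

Fix a small $\eta$, and let $\Delta\le\eta$. Within distance $O(\eta)$ of $y_e$, both $d$ and $d'$ are $O(\eta)$. Therefore
$$\int_y^{y+d(y)}\frac{dz}{d(z)}=1+O(\eta)\quad\text{for }|y-y_e|\le\eta. \tag{33}$$
Elsewhere in $[0,\pi/2]$, $d$ is bounded below independently of $\Delta$. So the complete tree is $\theta$-resonant at a depth $D=(1+o(1))\,\ell$, and
$$P_D(\theta)\ge p^{2b^D}. \tag{34}$$

We next show that every droplet is nearly this large. Choose the window
$$[y_-,a]=[\eta\Delta^{1/3},\eta]\quad(\lambda=1),\qquad [y_-,a]=[y_e-\eta,y_e+\eta]\quad(\lambda<1).$$
Let $g(y)=\int_{y_-}^ydz/d(z)$. For small $\Delta$ we have $g(a)\ge(1-C\eta)\ell$.

Put $\beta=(1-C\eta)\ln b$, with $C$ so large that $\beta$ times the left side of (33) is at most $\ln b$. Define $W=e^{\beta g}-1$ on the window, and $W=0$ on $[0,y_-]$.

On the window, the logarithmic derivative of $W'/f'$ is $(\beta-d')/d-f''/f'$, which is positive for small $\eta$. Thus $W\circ f^{-1}$ is convex on $[0,f(a)]$.

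Consider a vertex $v$ of a $(\theta,a)$-droplet, and assign phase zero to absent children. Define $\bar y$ by $bf(\bar y)=\sum_{v'}f(\phi_{v'})$, so that $\phi_v=\bar y+d(\bar y)$. Apply (33) at $\max(\bar y,y_-)$, noting that $y+d(y)$ is increasing, and then use Jensen's inequality:
$$W(\min\{\phi_v,a\})\le bW(\bar y)+b-1\le\sum_{v'}W(\phi_{v'})+b-1 .$$
Sum this over the component $A$ of the root in $\{v:\phi_v>y_-\}$. All terms $W$ cancel or vanish except that of the root, leaving $W(a)\le(b-1)|A|$. Hence
$$|A|\ge n:=\big\lceil b^{(1-C\eta)\ell}\big\rceil .$$

We claim that such a droplet occurs with probability at most $e^{-n}$.

For $\lambda=1$, we have $A\subset\mathcal C_{y_-}$. Apply (29) with $s=\xi_0/\theta$. By (24), $L(s)$ is bounded, while $sy_-\to\infty$. The claim follows.

For $\lambda<1$, recall that $y_e=\theta_e+bf(y_e)$ and that all non-root phases are below $y_e+\eta$. By (8), if $\phi_v\ge y_e-x$, then each of the $b$ child positions has phase at least $y_e-C(x+\eta)$. Since $y_e>0$, for any fixed $r$ and small enough $\eta$, all bonds are open for $r$ generations below every vertex of $A$.

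A connected set of $n$ such vertices requires $nb^r$ distinct open bonds, namely those entering the $r$-th generation below each vertex. The probability is thus at most $(eb\,p^{b^r})^n$, which is at most $e^{-n}$ for large $r$.

In both cases,
$$Q(\theta_e+\Delta,a)\le\exp\big(-b^{(1-C\eta)\ell(\Delta)}\big). \tag{35}$$
With (11), and letting $\eta\to0$, this gives the upper bound on $N$ in (7).

For the lower bound, use (12) with $\vartheta=\theta_e+\Delta/2$ and $\theta'=\theta_e+(1+\eta)\Delta$. Then $\ln(1/\omega)$ grows only polynomially in $1/\Delta$. Since $\ell(\Delta/2)\ge\sqrt2\,\ell(\Delta)$, Eq. (35) makes the subtracted term negligible compared with (34). Letting $\eta\to0$ completes the proof. ∎

## VIII. Summary

We have obtained the leading asymptotics of the tail of the LY zeros at every point of the paramagnetic phase with finite coupling, on both sides of the percolation threshold. For $J<J_G$ the tail is doubly exponential in $(\theta-\theta_e)^{-1/2}$, and at $J_G$ it is doubly exponential in $\theta^{-2/3}$.

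In the Griffiths region the tail is $\exp[-(\Psi+o(1))\theta^{-\kappa}]$, with a continuously varying exponent $\kappa>1$. The infinite coupling solution of Ref. [4] is the endpoint $\kappa=1$. Its extrapolation to finite coupling overestimates the singularity.

The amplitude $\Psi$ is determined by the recursions (4) and (5). We have not found it in closed form, nor shown that its periodic modulation is nonzero. We have not treated the ferromagnetic phase or its boundary.

## Appendix: Zeros on finite graphs

For a subgraph $G'$ of $G_n$, let $\nu$ be the counting measure of its zeros, and let $\tilde\nu=\sum_o\rho_{B(o)}$, where $B(o)$ is the ball of radius $n$ about $o$ in $G'$. Divide both measures by $|G_n|$.

**(i)** *For any sequence of random subgraphs, $\mathbb E\nu$ and $\mathbb E\tilde\nu$ have the same weak limits along the same subsequences.*

This is the locality of the magnetization at $H>0$ [16], and we include a proof. The transforms (2) of $\nu$ and $\tilde\nu$ are the site averages of $\langle\sigma_o\rangle$ computed in $G'$ and in $B(o)$, respectively. By Griffiths' inequalities, the first magnetization lies between those of $B(o)$ with free and with plus boundary conditions.

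The real cavity fields obey $h_v=H+\sum_{v'}\tanh^{-1}(t\tanh h_{v'})$. Each summand is concave, increasing, zero at zero, and at most $J$. Hence the maximum over a generation of $h^+_v/h^{\rm free}_v-1$ is at most $qJ/H$ at depth $n-1$, and contracts by a factor $qJ/(H+qJ)$ per generation.

The two transforms therefore differ by an amount that tends to zero, uniformly in $G'$. Even periodic measures with at most unit mass per period form a compact set and are determined by (2). This proves (i). Taking $G'$ to be the diluted $G_n$ also proves that $\rho$ exists and satisfies (2).

**(ii)** *Deleting a vertex changes the number of zeros $ix'$ with $0<x'\le x<\pi/2$ by at most $q+1$.*

Suppose all fields have positive real part. By the LY theorem, the dependence of $Z$ on one field $H_v$ has the form $Ae^{H_v}(1+\zeta e^{-2H_v})$, with $A\ne0$ and $|\zeta|\le1$. Here $A$ is the partition function of $G'-v$ with the fields at the neighbors of $v$ raised by $J$. Lowering these fields one at a time gives
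$$\frac{Z_{G'}}{Z_{G'-v}}=e^H(1+\zeta e^{-2H})\prod_{v'\sim v}e^J\,\frac{1+\zeta_{v'}e^{-2H-2J}}{1+\zeta_{v'}e^{-2H}},\qquad|\zeta_{v'}|\le1 .$$
Each of the at most $2q+1$ factors containing a $\zeta$ has positive real part for $\mathrm{Re}\,H>0$. So the argument of the ratio, continued from real $H$, is at most $|\mathrm{Im}\,H|+(2q+1)\pi/2$ in modulus.

If $ix$ is not a zero, then $\mathrm{Im}\ln Z(ix+0^+)$ is $\pi$ times the number of zeros in question. This proves (ii) for such $x$, and right continuity gives the rest.

## References

[1] R. B. Griffiths, Phys. Rev. Lett. **23**, 17 (1969).

[2] T. D. Lee and C. N. Yang, Phys. Rev. **87**, 410 (1952).

[3] A. B. Harris, Phys. Rev. B **12**, 203 (1975).

[4] C. Laumann, A. Scardicchio and S. L. Sondhi, Phys. Rev. E **77**, 061139 (2008), arXiv:0712.3540.

[5] A. Mozeika and A. C. C. Coolen, arXiv:0901.0788.

[6] Y. Matsuda, M. Müller, H. Nishimori, T. Obuchi and A. Scardicchio, arXiv:1001.4873.

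[7] A. J. Bray and D. Huifang, Phys. Rev. B **40**, 6980 (1989).

[8] J. C. A. Barata and D. H. U. Marchetti, J. Stat. Phys. **88**, 231 (1997).

[9] E. Müller-Hartmann and J. Zittartz, Phys. Rev. Lett. **33**, 893 (1974); E. Müller-Hartmann, Z. Phys. B **27**, 161 (1977).

[10] I. Chio, C. He, A. L. Ji and R. K. W. Roeder, arXiv:1806.00403.

[11] H. Peters and G. Regts, arXiv:1810.01699.

[12] T. E. Harris, Ann. Math. Statist. **19**, 474 (1948); J. D. Biggins and N. H. Bingham, Adv. Appl. Probab. **25**, 757 (1993); Q. Liu, in *Trees*, Progr. Probab. **40** (Birkhäuser, 1996). For exponential moments of recursions of the type (4), see G. Alsmeyer and P. Dyszewski, arXiv:1510.06451.

[13] V. Bapst and G. Semerjian, arXiv:1104.5637.

[14] F. Camia, J. Jiang and C. M. Newman, Commun. Math. Phys. **401**, 2459 (2023), and erratum.

[15] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998), Theorem 2.3.6.

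[16] A. Dembo and A. Montanari, Ann. Appl. Probab. **20**, 565 (2010).
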